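# Exact Real Arithmetic on Streams: A Time Lower Bound for Every Representation

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact real arithmetic can be performed on streams of symbols, with each operation writing its output while it is still reading its input. Many stream representations have been proposed in the hope of making this cheap. We prove a lower bound that applies to all of them.

Take any representation of $[-1,1]$ by streams over a finite alphabet, and any twice continuously differentiable function $f$ that is not affine, such as multiplication. Suppose that the midpoint operation and $f$ are computed by multitape Turing machines with lookahead $\Delta\le n/(\log n)^8$. Then one of the machines needs time $\Omega(n\log(n/\Delta))$ to guarantee $n$ bits of precision. For bounded lookahead this is $\Omega(n\log n)$. The same bound holds for the size of online Boolean circuits.

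The representation need not be positional, computable or admissible, and it may be arbitrarily redundant. The theorem thus frees the Paterson–Fischer–Meyer bound for online binary multiplication from both binary notation and multiplication. Together with a recent algorithm for integer multiplication, it separates Boehm's functional encodings from every stream representation with small lookahead.

## 1. Introduction

Since the work of Boehm, Cartwright, Riggle and O'Donnell [4], exact real arithmetic has been implemented in two styles. In the first, a real number is a stream of digits, and an operation turns each new input digit into a new output digit. In the second, it is a function that returns an approximation of any requested precision.

Ambridge [3] builds algorithms for search, optimisation and regression on one representation of each kind: ternary signed-digit encodings and ternary Boehm encodings. He finds the streams easier to verify but slower to run, and names efficient verified implementations as the long-term aim. His searchers examine a number of candidates that is exponential in the number of input digits consulted. The operations that suit search are therefore those with small *lookahead*, which read only a little further than they have written.

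One may hope that a better stream representation would remove the inefficiency. Continued fractions [21], the golden ratio base [8] and linear fractional transformations [9] have all been tried. A single operation can often be made cheap by a change of representation, as logarithms show. The question is whether addition and multiplication can be made cheap together.

The lower bounds known to us do not answer this. Paterson, Fischer and Meyer [18], improving on Cook and Aanderaa [6], proved that online multiplication takes time $\Omega(n\log n)$ on multitape Turing machines. Clifford and Jalsenius [5] proved a cell-probe analogue. These arguments are for positional notation. Heckmann [12] showed that the state of arithmetic on linear fractional transformations must grow, and Konečný [15] showed that smooth functions computed by finite automata on affine digit systems are affine. The bounds that allow arbitrary representations concern circuit depth, as in Winograd [22], or finite automata, as in Abu Zaid, Grädel and Kaiser [1].

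In the other direction, online multiplication costs at most a logarithmic factor more than offline multiplication, both for integers [10] and for reals [19]. Van der Hoeven [13] achieves $n(\log n)^{1+o(1)}$ for power series and $p$-adic numbers.

We prove that no representation gets below $n\log n$.

### 1.1 Outline and key contributions

In Section 2, we define representations and online machines, and state the lower bound (Theorem 2.4). In Section 3, we assemble the machines into networks and describe what a network reads during an interval of time.

Sections 4 and 5 prove the theorem. Their key contributions are:

- the construction, in an arbitrary representation, of inputs on which a network has no time to spare (Proposition 4.4);
- the proof that, on these inputs, every interval of the computation must recover the leading digits of the network's parameters (Lemma 5.1).

In Section 6, we apply the theorem to signed-digit and Boehm encodings. Section 7 discusses further work. Our proofs are classical and have not been formalised.

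## 2. Representations and Online Machines

We write $\mathbb I=[-1,1]$ and $x\oplus y=(x+y)/2$. The first $t$ symbols of a stream $\alpha$ are written $\alpha_{<t}$. Logarithms are to base 2.

### 2.1 Background and motivation

The argument of [6, 18] takes two adjacent intervals of time. It shows that the input received in the first must be carried into the second. This is sound for binary notation, where later digits say nothing about earlier ones.

A general representation obstructs the argument in two ways. First, later symbols may repeat earlier information, as they do in a tree code [20]. Second, a stream may reveal its value ahead of schedule, which leaves a machine free to work in large batches.

We meet the first obstacle by tracking different information, namely the leading digits of certain parameters. We meet the second by applying the operations repeatedly, until almost no further slack is lost.

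### 2.2 Definitions and statement of the theorem

**Definition 2.1.** A *representation* consists of a finite alphabet $\Sigma$, a set $\mathcal N\subseteq\Sigma^{\mathbb N}$ of *names*, and a surjection $\rho:\mathcal N\to\mathbb I$. A *modulus* for it is a strictly increasing $L:\mathbb N\to\mathbb N$ such that
$$\alpha_{<L(n)}=\beta_{<L(n)}\quad\Longrightarrow\quad|\rho(\alpha)-\rho(\beta)|\le 2^{-n}.$$

Thus $L(n)$ symbols guarantee $n$ bits of precision. A representation has a modulus exactly when $\rho$ is uniformly continuous. For the ternary signed digits, $\rho(\alpha)=\sum_t\alpha_t2^{-t-1}$ and we can take $L(n)=n+1$.

**Definition 2.2.** A *realiser* of $f:\mathbb I^p\to\mathbb I$ is a function $\overline f:\mathcal N^p\to\mathcal N$ such that $\rho(\overline f(\alpha_1,\dots,\alpha_p))=f(\rho(\alpha_1),\dots,\rho(\alpha_p))$.

Our Turing machines are deterministic and have finitely many one-dimensional tapes. The input tapes are read-only, and the output tape is write-only and one-way. The work tapes may have arbitrary fixed initial contents.

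Our circuits are straight-line programs of binary Boolean gates, with symbols coded by bits. They compute an initial segment of the output in order, and each output bit has its own instruction. A step of a circuit is one instruction.

**Definition 2.3.** A machine or circuit computing a realiser has *lookahead $\Delta$ and cost $T$ up to $N$ symbols* if, on all input names:

1. for each $t\le N$, it reads only the first $t+\Delta$ symbols of each input until it has written $t$ symbols;
2. it writes $N$ symbols within $T$ steps.

**Theorem 2.4.** *Let $f:\mathbb I^p\to\mathbb I$ be twice continuously differentiable and not affine. Fix any representation with a modulus $L$, and Turing machines computing realisers of $\oplus$ and $f$. There are $c>0$ and $n_0$ with the following property. If $n\ge n_0$, and both machines have lookahead $\Delta$ and cost $T$ up to $L(n)$ symbols, where $1\le\Delta\le n/(\log n)^8$, then*
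$$T\ \ge\ c\,n\log(n/\Delta).$$
*The same holds for circuits, with $c$ and $n_0$ depending only on $f$ and $|\Sigma|$.*

### 2.3 Information

All random variables below take finitely many values. We use Shannon entropy $H$, mutual information $I$, their chain rules, and two standard forms of Fano's inequality [7].

**Lemma 2.5.**

1. *Suppose $U$ takes at most $2^\Lambda$ values and, with probability at least $1-\varepsilon$, lies in a set of at most $2^\beta$ values determined by $U'$. Then $H(U\mid U')\le1+\beta+\varepsilon\Lambda$.*
2. *Suppose an event has probability $\pi$ under $\mu$ and at most $2^{-\beta}$ under $\nu$. Then $\pi\beta\le1+\mathrm{KL}(\mu\,\|\,\nu)$.*

## 3. Networks of Operations

We now assume the hypotheses of Theorem 2.4. We combine the two given operations into one large operation, which behaves like a linear form with random coefficients.

### 3.1 An operation with a parameter

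**Lemma 3.1.** *There are $\gamma\in(0,1)$ and an expression $g(a,x)$, built from $f$, $\oplus$ and constants, such that the function*
$$w_{x,x'}(a)=g(a,x)-g(a,x')$$
*satisfies, for all $a,a',x,x'\in\mathbb I$,*
$$|w_{x,x'}(a)|\ge\gamma|x-x'|,\tag{3.1}$$
$$\gamma\,|a-a'|\,|x-x'|\ \le\ |w_{x,x'}(a)-w_{x,x'}(a')|\ \le\ \gamma^{-1}|a-a'|\,|x-x'|.\tag{3.2}$$

*Proof.* Some second partial derivative of $f$ is non-zero at an interior point. If it is a mixed derivative, fix the other arguments at that point and call the two remaining ones $a$ and $x$. Otherwise fix all arguments but the relevant one, and substitute $a\oplus x$ for it. In both cases we obtain $f_0(a,x)$ with $\partial_a\partial_xf_0\ne0$ at an interior point.

Near that point, $\partial_xf_0$ is strictly monotone in $a$. Hence there is a product of two closed dyadic subintervals of $\mathbb I$ on which neither $\partial_xf_0$ nor $\partial_a\partial_xf_0$ vanishes.

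Each such subinterval is the image of $\mathbb I$ under a map $x\mapsto c_1\oplus(c_2\oplus\cdots(c_e\oplus x))$ with $c_i=\pm1$. Let $g$ be $f_0$ precomposed with these two maps. Both derivatives of $g$ have constant sign, and are bounded and bounded away from zero. Integrating them gives (3.1) and (3.2). ∎

### 3.2 The networks

Fix a large $n$, and put $\lambda=\log n$ and $N=L(n)$. Asymptotic notation is uniform in $\Delta$. If $T>n\lambda$ there is nothing to prove, so we assume
$$N\le T\le n\lambda .$$

Let $k$ be the power of two in $[n,2n)$, and let $\delta=1/(64k)$. Let $K$ be the power of two in $[n/\delta,2n/\delta)$. Put
$$s=4\lceil\lambda\rceil,\qquad D=s\Delta .$$
For large $n$ we have $2^s\ge8K/\gamma$ and $D\le n/2$.

A *parameter* is an element of $\{i2^{-n}:0\le i<2^n\}$. We fix a name for each parameter and for each constant occurring in $g$. We write $a^{[\Lambda]}$ for the truncation of a parameter, or a tuple of parameters, to $\Lambda$ binary digits.

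**Definition 3.2.** For $h\in\{k,K\}$, the *network* $\Phi_h$ evaluates
$$\frac1h\sum_{j=1}^h g(a_j,x_j)$$
by applying a balanced tree of midpoints to $h$ copies of the expression $g$. Each occurrence of an operation has its own copy of the given machine or circuit.

If $X$ is a random name, then $\Phi_hX$ is the output name obtained from independent copies $X_1,\dots,X_h$ of $X$ and independent uniform parameters $a=(a_1,\dots,a_h)$.

A network has $O(h)$ nodes, and its depth is $\log h+O(1)\le s$. Consequently:

> **(∗)** If $t+D\le N$, the first $t$ output symbols of a network are determined by $a$ and the first $t+D$ symbols of each input.

### 3.3 Windows and transcripts

Consider $\Phi_k$, with parameters $a$, input names $Y=(Y_1,\dots,Y_k)$ independent of $a$, and output name $Z$. We run it as one sequential computation.

In an initial phase, each node at distance $e$ from the root writes $e\Delta$ symbols. Then come *epochs* $0,1,2,\dots$. In epoch $t$ the nodes take turns, from the leaves to the root, and each runs until it has written $t+1+e\Delta$ symbols. By the lookahead bound, no node reads a symbol that has not yet been written.

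A *window* $W=[t,t')$ is a range of epochs with $t\le t'\le N-D$. We write $Z_W$ for the symbols that the root writes during $W$.

**Definition 3.3.** For Turing machines, the *outline* $J_W$ lists the state of each node and the position of each head at the start of $W$. It also lists the leftmost and rightmost cell that each head reads or writes during $W$. The *transcript* $\sigma_W$ consists of $J_W$ and the contents, at the start of $W$, of all cells read or written during $W$, except those on the tapes holding $Y$.

For circuits, $J_W$ is empty. The transcript consists of the values that are used during $W$, are not computed during $W$, and are not bits of $Y$.

**Lemma 3.4.** *Let $W=[t,t')$, and let $P$ consist of the first $t+D$ symbols of each $Y_j$.*

1. *$Z_W$ is a function of $(\sigma_W,Y)$. Both $\sigma_W$ and $Z_{<t}$ are functions of $(a,P,J_W)$.*
2. *The variables $a$ and $Y$ are conditionally independent given $(P,\sigma_W,Z_W)$.*
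3. *If $W$ is the union of consecutive windows $W_1$ and $W_2$, then $\sigma_W$ is a function of $(\sigma_{W_1},\sigma_{W_2})$.*
4. *$H(J_W,Z_W)=O(k\lambda)$, and any $Q$ disjoint windows satisfy $\sum_W H(\sigma_W)=O(k(T+Q\lambda))$.*

*Proof.* We first treat Turing machines.

(1) The transcript and $Y$ suffice to simulate the window. Apart from the tapes holding $Y$, the configuration at the start of $W$ is a function of $(a,P)$. The outline says which part of this configuration belongs to the transcript.

(2) This is the rectangle property of communication complexity [16]. The event that $(P,\sigma_W,Z_W)=(P_0,\sigma_0,Z_0)$ is the conjunction of three conditions:

- $P=P_0$;
- the starting configuration determined by $(a,P_0)$ agrees with $\sigma_0$;
- the simulation from $\sigma_0$ on $Y$ visits exactly the intervals listed in $\sigma_0$ and writes $Z_0$.

The second condition concerns only $a$, and the others only $Y$. Conditioning independent variables on such an event leaves them independent.

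(3) The starting states and positions are in $\sigma_{W_1}$, and the interval visited by each head is the union of its two intervals. If a cell is visited during $W_1$, its initial content is in $\sigma_{W_1}$. Otherwise it is unchanged during $W_1$, and we take its content from $\sigma_{W_2}$.

(4) There are $O(k)$ heads, each within distance $T\le n\lambda$ of its origin. So $J_W$ is described by $O(k\lambda)$ bits. The same holds for $Z_W$, since $N\le k\lambda$. Given $J_W$, the rest of $\sigma_W$ takes $O(1)$ bits per step performed during $W$. No node writes more than $N$ symbols, so there are $O(kT)$ steps in total.

For circuits, $\sigma_W$ is itself a function of $(a,P)$, and $Z_W$ is a function of $(\sigma_W,Y)$. This gives (1) and (2). A value imported by $W$ is imported by $W_1$ or $W_2$, which gives (3). Each instruction imports at most two bits, which gives (4). ∎

## 4. Names Without Slack

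A modulus says when information must have arrived, but a name may deliver it much earlier. In this section we find inputs on which the output of $\Phi_k$ learns its value at almost the same moments as the inputs learn theirs.

### 4.1 Arrival times

An *estimate from* a random variable is any real-valued function of that variable. By averaging, allowing independent randomness does not improve the best probability of success of an estimate.

**Definition 4.1.** For a random name $X$, the *arrival time* $\tau_X(d)$ is the least $t$ such that some estimate from $X_{<t}$ is within $2^{-d}$ of $\rho(X)$ with probability at least $1-\delta$.

The function $\tau_X$ is non-decreasing, and $\tau_X(d)\le L(d)$. Since $L$ is strictly increasing,
$$\tau_X(d)\le N-n/2\le N-D\qquad\text{for } d\le n/2.\tag{4.1}$$

We first show that a network cannot make information arrive much earlier.

**Lemma 4.2.** *For $h\in\{k,K\}$ and $s\le d\le n/2$, we have $\tau_X(d-s)\le\tau_{\Phi_hX}(d)+D$.*

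*Proof.* Let $t=\tau_{\Phi_hX}(d)$, and take a corresponding estimate. Fix values of $a$ and $X_2,\dots,X_h$ for which its conditional probability of failure is at most $\delta$. By (∗) and (4.1), it is now a function of the first $t+D$ symbols of $X_1$.

The output value is $g(a_1,\rho(X_1))/h$ plus a constant. Choose any $x\in\mathbb I$, if there is one, that would give an output value within $2^{-d}$ of the estimate. When the estimate succeeds, such an $x$ exists, and (3.1) gives
$$|x-\rho(X_1)|\le 2h2^{-d}/\gamma\le2^{s-d}.\qquad∎$$

Next we show that $\Phi_K$ turns a small chance of uncertainty into a large amount of uncertainty. The averaging over parameters is the device used in Kaufman's proof of Marstrand's projection theorem [14].

**Lemma 4.3.** *Let $0\le t<\tau_X(d)$ and $0\le u\le n-2$. Any estimate from $a$ and the first $t$ symbols of $X_1,\dots,X_K$ is within $2^{-d-s-u}$ of $\rho(\Phi_KX)$ with probability at most $2^{-u/2}$.*

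*Proof.* Let $\pi$ be the probability of success. For each $j$, draw $X'_j$ independently from the distribution of $X_j$ given its first $t$ symbols. Write $x_j$ and $x'_j$ for the two values.

Given $a$ and the prefixes, the tuples $(X_j)$ and $(X'_j)$ are independent and identically distributed. By the Cauchy–Schwarz inequality, the estimate succeeds for both with probability at least $\pi^2$. In that case
$$\Big|\sum_jw_{x_j,x'_j}(a_j)\Big|\le2K\,2^{-d-s-u}.\tag{4.2}$$

Each $x'_j$ is a randomised estimate of $x_j$ from $t$ symbols. Hence $|x_j-x'_j|>2^{-d}$ has probability greater than $\delta$. These events are independent, so all of them fail with probability at most $(1-\delta)^K\le2^{-n}$.

Otherwise, fix all the names, the first $j$ for which the event occurs, and every parameter except $a_j$. By (3.2), inequality (4.2) confines $a_j$ to a set of diameter at most $4K2^{-s-u}/\gamma\le2^{-u-1}$. This set has probability at most $2^{-u-1}+2^{-n}$. Therefore
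$$\pi^2\le2^{-u-1}+2^{1-n}\le2^{-u}.\qquad∎$$

### 4.2 A common schedule

Let $Q$ be the largest power of two with $Q^4\le n/\Delta$, and put
$$\ell=\lfloor n/(8Q)\rfloor,\qquad u=\lfloor\ell/20\rfloor,\qquad m=Q^2\lceil\lambda\rceil^2 .$$
The bounds $1\le\Delta\le n/\lambda^8$ give
$$mD=O(\lambda^3\sqrt{n\Delta})=o(n),\qquad \ell=\Omega(n^{3/4}),\qquad s=o(u).\tag{4.3}$$

**Proposition 4.4.** *There are a random name $V$, depths $e_q=e_0+q\ell$, and times $t_0\le\dots\le t_Q\le N-D$ such that the following hold for $0\le q\le Q$.*

- *(a) Some estimate from $(\Phi_kV)_{<t_q}$ is within $2^{-e_q}$ of $\rho(\Phi_kV)$ with probability at least $1-\delta$.*
- *(b) Some estimate from $V_{<t_q+D}$ is within $2^{s-e_q}$ of $\rho(V)$ with probability at least $1-\delta$.*
- *(c) Every estimate from $V_{<t_q+D}$ is within $2^{-e_q-u}$ of $\rho(V)$ with probability at most $2^{-u/4}$.*

*Proof.* Let $X^0$ be the name of a uniform parameter, and define
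$$V^i=\Phi_KX^i,\qquad X^{i+1}=\Phi_kV^i .$$
For $0\le i\le m$ and $0\le q\le Q$, put
$$\theta_i(q)=\tau_{X^i}\big(\lfloor n/4\rfloor+q\ell+2is\big)+2iD .$$
By (4.3), all depths occurring here are at most $n/2$. Two applications of Lemma 4.2 give $\theta_i(q)\le\theta_{i+1}(q)$. Moreover $0\le\theta_i(q)\le N+2mD\le2n\lambda$.

The non-negative increments, summed over $i$ and $q$, therefore total at most $2n\lambda(Q+1)$. So there is a single $i<m$ such that, for every $q$,
$$\theta_{i+1}(q)-\theta_i(q)\le G:=2n\lambda(Q+1)/m=O(\ell/\lambda).\tag{4.4}$$

Take
$$V=V^i,\qquad e_q=\lfloor n/4\rfloor+q\ell+2(i+1)s,\qquad t_q=\tau_{X^{i+1}}(e_q).$$
The times are non-decreasing, and are at most $N-D$ by (4.1). Property (a) holds by definition, and (b) follows from Lemma 4.2.

For (c), put $t=\tau_{X^i}(e_q-2s)-1$. We first check that $t\ge D$. For $d\le n$, an interval of radius $2^{-d}$ contains a uniform parameter with probability at most $3\cdot2^{-d}$. Counting prefixes gives $\tau_{X^0}(d)\ge(d-2)/\log|\Sigma|$. Hence
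$$t+1=\theta_i(q)-2iD\ge\theta_0(q)-2mD=\Omega(n),$$
whereas $D=o(n)$.

Apply Lemma 4.3 with this $t$ and with $d=e_q-2s$. By (∗), every estimate from $V_{<t-D}$ is within $2^{-e_q-u}$ of $\rho(V)$ with probability at most $2^{-u/2}$.

By (4.4), the prefix $V_{<t_q+D}$ has at most $G+1$ further symbols. These can be guessed at random, so knowing them multiplies the best probability of success by at most $|\Sigma|^{G+1}$. Since $G+1=o(u)$, the result is at most $2^{-u/4}$. ∎

## 5. The Lower Bound

We now run $\Phi_k$ with uniform parameters $a$ on independent copies $Y=(Y_1,\dots,Y_k)$ of the name $V$ from Proposition 4.4.

### 5.1 What a window reveals

The output symbols of a window are too few to distinguish all the ways in which $k$ inputs can continue. Two continuations with the same output give an approximate equation for the parameters. We show that the transcript supplies about one such equation for each parameter.

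**Lemma 5.1.** *Let $0\le q<q'\le Q$, let $W=[t_q,t_{q'})$, and let $\Lambda=(q'-q)\ell$. Then*
$$H\big(a^{[\Lambda]}\mid\sigma_W,Y\big)\le k\Lambda/4 .$$

*Proof.* Write $d=e_q$, so that $e_{q'}=d+\Lambda$. Let $P$ be as in Lemma 3.4, and put
$$F=(J_W,Z_W),\qquad E=(P,\sigma_W,Z_W).$$
By Lemma 3.4(1), $E$ is a function of $(\sigma_W,Y)$, and $(a,E)$ carries the same information as $(a,P,F)$.

Fix $j$, and write $Y_{>j}=(Y_{j+1},\dots,Y_k)$. Draw $Y'$ afresh from the conditional distribution of $Y$ given $(a,E,Y_{>j})$. Then $(a,Y')$ has the same distribution as $(a,Y)$. The two inputs have the same $P$, agree in the coordinates after $j$, and give the same first $t_{q'}$ output symbols.

By Lemma 3.4(2), the distribution from which $Y'$ is drawn does not depend on $a$. Therefore
$$Y'\text{ and }a\text{ are conditionally independent given }(\sigma_W,Y).\tag{5.1}$$

Write $y_i$ and $y'_i$ for the values of $Y_i$ and $Y'_i$, and put $w_i=w_{y_i,y'_i}$. Note that $w_i=0$ for $i>j$. Consider three events:

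1. $\big|\sum_{i\le j}w_i(a_i)\big|\le2k\,2^{-d-\Lambda}$;
2. $|y_i-y'_i|\le2^{1+s-d}$ for all $i$;
3. $|y_j-y'_j|>2^{-d-u}$.

By Proposition 4.4(a) at $q'$, applied to both runs, the first fails with probability at most $2\delta$. By (b) at $q$, the second fails with probability at most $2k\delta=1/32$. Let $\pi_j$ be the probability that the third fails.

*The third event usually holds.* Put $B=(a,P,Y_{>j})$ and $\iota_j=I(Y_j;F\mid B)$. Since $Y'$ and $Y$ are conditionally independent given $(B,F)$, we have $I(Y_j;Y'_j\mid B)\le\iota_j$.

This mutual information is the relative entropy between two distributions of $(B,Y_j,Y'_j)$: the actual one, and the one in which $Y_j$ and $Y'_j$ are conditionally independent given $B$. The distribution of $Y_j$ given $B$ depends only on the first $t_q+D$ symbols of $Y_j$. Under the second distribution, $y'_j$ is therefore a randomised estimate of $y_j$ from those symbols. By Proposition 4.4(c), the third event then fails with probability at most $2^{-u/4}$. Lemma 2.5(2) gives
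$$\pi_j\le4(1+\iota_j)/u.$$

By the chain rule and Lemma 3.4(4),
$$\sum_j\iota_j=I(Y;F\mid a,P)\le H(F)=O(k\lambda).$$
The average of the $\pi_j$ is thus $O(\lambda/u)=o(1)$.

*The three events locate $a_j$.* Suppose all three hold. By the second event and (3.2), truncating $a_i$ to $\Lambda$ digits changes $w_i(a_i)$ by at most $\gamma^{-1}2^{1+s-d-\Lambda}$. With the first event, this gives
$$\Big|\sum_{i\le j}w_i\big(a_i^{[\Lambda]}\big)\Big|\le4k\gamma^{-1}2^{s-d-\Lambda}.$$

Suppose we know $Y$, $Y'$ and the truncations $a_i^{[\Lambda]}$ for $i<j$. By the third event and (3.2), the last inequality confines $a_j^{[\Lambda]}$ to a set of diameter at most $8k\gamma^{-2}2^{s+u-\Lambda}$. Since $a_j^{[\Lambda]}$ is a multiple of $2^{-\Lambda}$, this leaves at most $2^{2u}$ possibilities for large $n$.

By (5.1), we may add $Y'$ to the conditioning below without changing the entropy. Lemma 2.5(1) then yields
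$$H\big(a_j^{[\Lambda]}\mid a_1^{[\Lambda]},\dots,a_{j-1}^{[\Lambda]},\sigma_W,Y\big)\le1+2u+\big(2\delta+\tfrac1{32}+\pi_j\big)\Lambda .$$
We sum over $j$, using the chain rule and $2u\le\Lambda/10$. The total is at most $k\Lambda\big(\tfrac1{10}+\tfrac1{32}+o(1)\big)\le k\Lambda/4$. ∎

### 5.2 Summing over all scales

Short windows must recover a few leading digits of the parameters, and long windows must recover many. We add up these demands by the argument that bounds the rate of priority encoding transmission [2].

*Proof of Theorem 2.4.* Let $r=\log Q$ and $\Lambda_j=2^j\ell$. For $0\le j\le r$, the *windows of level $j$* are the $Q/2^j$ windows $[t_q,t_{q+2^j})$ with $q$ a multiple of $2^j$. Put
$$S_j=\sum_{W\text{ of level }j}H\big(\sigma_W\mid Y,a^{[\Lambda_j]}\big).$$

Let $W$ have level $j\ge1$. The digits of $a$ are uniform and independent of $Y$, and $\Lambda_j\le n$. Hence
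$$H\big(a^{[\Lambda_j]}\mid Y,a^{[\Lambda_{j-1}]}\big)=k\Lambda_j/2.$$
By Lemma 5.1, it follows that
$$I\big(\sigma_W;a^{[\Lambda_j]}\mid Y,a^{[\Lambda_{j-1}]}\big)\ge k\Lambda_j/4 .$$

The window $W$ is the union of two windows $W_1$ and $W_2$ of level $j-1$. By Lemma 3.4(3),
$$\sum_{i=1,2}H\big(\sigma_{W_i}\mid Y,a^{[\Lambda_{j-1}]}\big)\ \ge\ H\big(\sigma_W\mid Y,a^{[\Lambda_{j-1}]}\big)\ \ge\ H\big(\sigma_W\mid Y,a^{[\Lambda_j]}\big)+k\Lambda_j/4 .$$
Summing over $W$ gives $S_{j-1}\ge S_j+kQ\ell/4$. As $S_r\ge0$ and $Q\ell\ge n/9$, we obtain
$$S_0\ge rkn/36 .$$

On the other hand, $S_0=O(k(T+Q\lambda))$ by Lemma 3.4(4). We have $Q\lambda=o(n)$, and $r\ge\frac14\log(n/\Delta)-1\ge\frac18\log(n/\Delta)$ for large $n$. Dividing by $k$ gives $T=\Omega(n\log(n/\Delta))$.

For circuits, all implied constants depend only on $g$ and $|\Sigma|$. ∎

## 6. Consequences for Exact Real Search

We return to the two representations of [3]. First we restate the theorem for the lookaheads that are of use in search.

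**Corollary 6.1.** *In any representation with modulus $L$, suppose that the midpoint and product are computed with lookahead $O(t^{1-\varepsilon})$ up to $t$ symbols, for some $\varepsilon>0$. Then the slower of the two machines takes $\Omega(n\log n)$ steps, in the worst case, to write $L(n)$ symbols.*

*Proof.* This is immediate when $L(n)\ge n\log n$. Otherwise the lookahead is at most $n^{1-\varepsilon/2}$ for large $n$, and Theorem 2.4 applies. ∎

### 6.1 Signed-digit encodings

On ternary signed digits, the midpoint is computed by a finite-state transducer with lookahead one [3, Sections 5.2 and 6.1]. The whole lower bound therefore falls on $f$.

**Corollary 6.2.** *On ternary signed digits, every non-affine $C^2$ function $\mathbb I^p\to\mathbb I$ requires time $\Omega(n\log n)$ for $n$ digits with bounded lookahead. A polynomial map $\mathbb I^p\to\mathbb I$ with rational coefficients can be computed with bounded lookahead in time $o(n\log n)$ if and only if it is affine.*

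*Proof.* The first claim is Theorem 2.4. It remains to recall why a rational affine $f$ can be computed in linear time.

Let $c_t$ be the integer represented by the first $t$ output digits. We maintain $|2^tf(x)-c_t|\le1$. Let $\tilde x$ be the input truncated to $t+1+\Delta$ digits. For a sufficiently large constant $\Delta$, the number
$$R_t=2^{t+1}f(\tilde x)-2c_t$$
is within $1/2$ of $2^{t+1}f(x)-2c_t\in[-2,2]$. Output $1$ if $R_t>1/2$, output $-1$ if $R_t<-1/2$, and output $0$ otherwise. This preserves the invariant.

The numbers $R_t$ are bounded rationals with bounded denominators. Each is determined by its predecessor and the new input digits, so the procedure is finite-state. ∎

### 6.2 Boehm encodings

Up to a choice of offset, a Boehm encoding of $x$ answers a request $n$ with an integer within $1$ of $2^nx$. Suppose $A$ and $B$ answer the request $n+3$ for $x,y\in\mathbb I$. Then the integer nearest to $AB/2^{n+6}$ answers the request $n$ for $xy$. Midpoints are computed similarly in linear time.

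Both operations therefore cost no more than one integer multiplication, which takes time $O(n\log n)$ on a multitape Turing machine [11]. A recent preprint [17] improves this to $O(n(\log n)^{1-\kappa})$, with $\kappa=2^{-182}$. Only the following corollary and the second remark after it depend on that preprint.

**Corollary 6.3.** *Given the bound of [17], Boehm encodings compute midpoints and products to precision $n$ asymptotically faster than every stream representation with lookahead $O(t^{1-\varepsilon})$. A stream representation that matches their running time needs lookahead at least $n^{1-o(1)}$ at precision $n$.*

*Proof.* The first claim follows from Corollary 6.1. For the second, Theorem 2.4 gives either $\Delta>n/(\log n)^8$ or $\log(n/\Delta)=O((\log n)^{1-\kappa})$. ∎

**Remark 6.4.** The midpoint cannot be omitted from Theorem 2.4. Compose the signed-digit representation with a smooth non-affine diffeomorphism $\varphi$ of $\mathbb I$. The non-affine operation $\varphi(\varphi^{-1}x\oplus\varphi^{-1}y)$ then has a finite-state realiser.

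**Remark 6.5.** Some restriction on lookahead is also needed. With linear lookahead, signed digits can be multiplied in blocks of doubling length, each by one offline multiplication. By [17], this takes time $o(n\log n)$. The $n\log n$ bound is thus the price of answering at every precision promptly, and no change of stream representation avoids it.

## 7. Conclusion

### 7.1 Summary of contributions

We have proved that, in every stream representation of the interval, the midpoint and a smooth non-affine function cannot both be computed with bounded lookahead in time $o(n\log n)$. The bound holds for multitape Turing machines and online circuits, and weakens to $\Omega(n\log(n/\Delta))$ for lookahead $\Delta$ (Theorem 2.4).

As consequences, we identified the rational polynomials that signed digits compute in linear time with bounded lookahead (Corollary 6.2), and compared all stream representations with Boehm encodings (Corollary 6.3).

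### 7.2 Further work

We do not know whether some representation attains $O(n\log n)$ for both midpoint and product with bounded lookahead. The method of [10, 19], with the multiplication algorithm of [11], comes within a logarithmic factor for signed digits.

Our proof needs the outline of a window to be short. This fails for machines with random access, whose addresses can reveal their inputs, and we make no claim about them.

Finally, one may ask which individual smooth operations are cheap in some representation. Remark 6.4 suggests that they are those which become affine after a change of coordinate.
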